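\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\sn}{\slashed\nabla}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\skw}{skw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Curl}{Curl}

\title{Stability of expanding affine gas flows\\ by a finite-time energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Had\v zi\'c and Jang that, for
$1<\gamma\le\frac53$, the affine solutions of the three-dimensional compressible
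Euler equations with a physical vacuum boundary are globally stable. A rescaling
turns the global problem into the same equation on a bounded time interval, with
an added friction. The Cauchy invariants give the vorticity by an algebraic
formula, and one application of Gronwall's inequality completes the a priori
estimate. We obtain the theorem in its original norms and with its original
number of derivatives, and remove a logarithmic loss at $\gamma=\frac53$.
\end{abstract}

\section{Introduction}

An isentropic gas that fills a bounded region $\Omega(t)\subset\mathbb R^3$ and
is surrounded by vacuum has a density $\rho>0$ and a velocity $\mathbf u$ obeying
\begin{equation}\label{euler}
\pa_t\rho+\dv(\rho\mathbf u)=0,\qquad
\rho(\pa_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)+\nabla\rho^\gamma=0
\qquad\text{in }\Omega(t).
\end{equation}
The boundary is transported by $\mathbf u$. On it we impose the physical vacuum
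condition
\begin{equation}\label{vacuum}
\rho=0,\qquad -\infty<\pa_n\rho^{\gamma-1}<0 .
\end{equation}
Let $\Omega$ be the unit ball, fix $\delta>0$, and put
\[
\alpha=\frac1{\gamma-1},\qquad \kappa=\frac\delta{1+\alpha},\qquad
w(y)=\frac\kappa2(1-|y|^2).
\]
Each solution $A(t)\in\mathrm{GL}^+(3)$ of
$A_{tt}=\delta(\det A)^{1-\gamma}A^{-\top}$ generates one of the \emph{affine
motions} of Sideris \cite{Si}:
\[
\Omega(t)=A(t)\Omega,\qquad \rho=w(A^{-1}x)^\alpha/\det A,\qquad
\mathbf u=A_tA^{-1}x .
\]
Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Had\v zi\'c--Jang \cite{HJ}]\label{T:intro}
Let $1<\gamma\le\frac53$. Any sufficiently small perturbation of an affine motion
launches a unique global solution of \eqref{euler}--\eqref{vacuum}. This solution
stays close to the affine motion, and its support grows linearly in time.
\end{theorem}

\begin{remark}
The quantitative statement, with the norms and decay rates of \cite{HJ}, is
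Theorem~\ref{T:main}. Like \cite{HJ}, we take a local existence theory as given.
We use it for existence only when the data are $C^\infty$
(Theorem~\ref{T:local}). Everything else is proved here.
\end{remark}

\subsection{Existence theories for flows with vacuum}

Local solutions of \eqref{euler}--\eqref{vacuum} were constructed in Lagrangian
coordinates by Coutand and Shkoller \cite{CS} and by Jang and Masmoudi \cite{JM}.
Ifrim and Tataru \cite{IT} later gave an Eulerian theory with a continuation
criterion. That expansion can produce global solutions was shown by Serre
\cite{Se} and Grassin \cite{Gr} when the sound speed is smooth. In the physical
vacuum setting, Theorem~\ref{T:intro} was extended to linearly expanding affine
motions with $\gamma>\frac53$ by Shkoller and Sideris \cite{SS}, and to variable
entropy by Rickard, Had\v zi\'c and Jang \cite{RHJ}. Parmeshwar, Had\v zi\'c and
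Jang \cite{PHJ} treated small densities, and Zeng \cite{Z1,Z2} flows with damping.
These proofs combine energy estimates carrying time weights with separate estimates
for the time-integrated curl equation.

\subsection{Methodology and plan of the paper}

From \cite{HJ} we keep the unknown $\theta$, the idea of a curl adapted to the
affine motion, and the observation that $\gamma\le\frac53$ gives a damping term.
From \cite{JM} we keep the rule that a normal derivative costs one power of $w$,
and the use of the curl to make the energy coercive. The simplification has four
sources.

\begin{enumerate}
\item \emph{Finite time.} After a rescaling, the flow map solves the Euler equation
with a nonnegative friction on a bounded interval. For $\gamma=\frac53$ this is
the projective symmetry used by Serre \cite{Se}. A comparable time variable appears
in \cite{HJ}, where it is given up for a logarithmic one. Keeping it removes all
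time weights. The only information needed about the affine motion is then a
three-line energy bound.

\item \emph{Cauchy invariants.} These classical conserved quantities are known to
be useful in local free boundary problems; see \cite{KTV,DL}. Here they express the
curl of the velocity through the deformation gradient at the same instant. This
replaces the iterated time integrals and the integrations by parts in time of
\cite[Section~3]{HJ}.

\item \emph{The Hessian as energy.} We move the anisotropy of the background into
the kinetic term. The potential energy is then the Hessian of a fixed function,
and no time-dependent matrix has to be diagonalized.

\item \emph{No cutoffs.} We commute with Cartesian derivatives and rotations on the
whole ball. This device, and the estimate in Lemma~\ref{L:comm}, are due to Zeng
\cite{Z1}.
\end{enumerate}

Section~\ref{S:form} sets up the problem and states the theorem.
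Sections~\ref{S:vort} and~\ref{S:energy} prove the a priori estimate, and
Section~\ref{S:proof} deduces the theorem. Appendix~\ref{A:weights} proves the
weighted inequalities. Appendix~\ref{A:norms} compares our norms with those
of \cite{HJ}.

\section{Formulation and main result}\label{S:form}

\subsection{Lagrangian formulation}

For $F\in\mathrm{GL}^+(3)$, a matrix field $T$ on $\Omega$ and $q\ge0$, define
\[
P(F)=(\det F)^{1-\gamma}F^{-\top},\qquad
(\dv_qT)_i=w^{-q}\pa_k(w^{1+q}T_{ik})=w\,\pa_kT_{ik}-(1+q)\kappa\,y_kT_{ik}.
\]
Note that $-P$ is the gradient of $W(F)=\alpha(\det F)^{1-\gamma}$. As in
\cite{HJ}, particles are labelled so that the flow map
$\zeta(t,\cdot):\Omega\to\Omega(t)$ satisfies $\zeta_t=\mathbf u\circ\zeta$ and
$\rho\circ\zeta=w^\alpha/\det D\zeta$. Then \eqref{euler} becomes
\begin{equation}\label{lag}
\zeta_{tt}+\dv_\alpha P(D\zeta)=0 .
\end{equation}
By the Piola identity, the pressure term has the gradient form
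\begin{equation}\label{piola}
D\zeta^\top\dv_\alpha P(D\zeta)=(1+\alpha)\nabla\big(w(\det D\zeta)^{1-\gamma}\big).
\end{equation}
Since $\dv_\alpha\Id=-\delta y$, the affine motions are the solutions
$\zeta=A(t)y$. We fix one of them and write
\[
\zeta=A(t)(y+\theta),\qquad F=\Id+D\theta .
\]

\subsection{A rescaling to finite time}

Set
\[
\sigma=\tfrac32(\gamma-1)\in(0,1],\qquad
s=\frac{1-(1+t)^{-\sigma}}\sigma\in[0,1/\sigma),\qquad
\lambda=(1-\sigma)(1+t)^\sigma\ge0 .
\]
Since $\pa_s=(1+t)^{1+\sigma}\pa_t$, for any $z$ and $M$ we have
\[
\big((1+t)z\big)_{tt}=(1+t)^{-1-2\sigma}(z_{ss}+\lambda z_s),\qquad
P\big((1+t)M\big)=(1+t)^{-1-2\sigma}P(M).
\]
Thus $\xi=\zeta/(1+t)$ and $B=A/(1+t)$ solve
\begin{equation}\label{rescaled}
\xi_{ss}+\lambda\xi_s+\dv_\alpha P(D\xi)=0,\qquad B_{ss}+\lambda B_s=\delta P(B).
\end{equation}

\begin{lemma}[cf.\ \cite{Si}]\label{L:B}
The matrix $B$ exists on $[0,1/\sigma)$, and $B$, $B^{-1}$, $B_s$ are bounded there.
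\end{lemma}

\begin{proof}
By \eqref{rescaled},
$\frac d{ds}\big(\frac12|B_s|^2+\delta W(B)\big)=-\lambda|B_s|^2\le0$. Hence $B_s$
is bounded and $\det B$ is bounded below. The interval is finite, so $B$ is
bounded too.
\end{proof}

Insert $\xi=B(y+\theta)$ in \eqref{rescaled}, use $P(BF)=P(B)P(F)$, and multiply by
$P(B)^{-1}$. This gives the equation we shall study:
\begin{equation}\label{theta}
g(\theta_{ss}+\lambda\theta_s)+b\,\theta_s+\delta\theta+\dv_\alpha\big(P(F)-\Id\big)=0,
\end{equation}
where $g=(\det B)^{\gamma-1}B^\top B$ and $b=2(\det B)^{\gamma-1}B^\top B_s$. The
matrix $g$ is symmetric and positive, and $g,g^{-1},g_s,b$ are bounded by
Lemma~\ref{L:B}. About $\lambda$ we shall use only its sign.

\subsection{Notation}

Fix an integer $N\ge2\lceil\alpha\rceil+12$. Constants implicit in $\lesssim$ and
$\approx$ may depend on $\gamma$, $N$ and the affine motion, but never on time or
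on $\theta$. Integrals in $y$ are over $\Omega$.

Let $R_{jk}=y_j\pa_k-y_k\pa_j$. A \emph{word} $Z^I$ is a composition, in any order,
of $|I|\ge0$ of the fields $\pa_j$ and $R_{jk}$. The number of Cartesian letters
$\pa_j$ in it is denoted by $a(I)$. Define
\[
\|f\|_{n,q}^2=\sum_{|I|\le n}\int w^{q+a(I)}|Z^If|^2\,dy .
\]
These norms decrease with $q$ up to constants, multiplication by a smooth function
is bounded in them, and $\|Z^If\|_{n,q+a(I)}\le\|f\|_{n+|I|,q}$. Each
$[\pa_l,R_{jk}]$ is a constant Cartesian field, so
\begin{equation}\label{swap}
[\pa_l,Z^I]\ \text{ is a linear combination of operators }Z^J\pa_k
\text{ with }|J|<|I|,\ a(J)=a(I).
\end{equation}
Write $\skw M=M-M^\top$. Our curl operator is
\[
\cC v=\skw(F^\top B^\top B\,Dv),
\]
and the quantities to be estimated are
\[
\cN=\|\theta_s\|_{N,\alpha}^2+\|\theta\|_{N,\alpha}^2+\|D\theta\|_{N,\alpha+1}^2,
\qquad
\cV=\sum_{|I|\le N}\|\cC Z^I\theta_s\|_{0,\alpha+1+a(I)}^2 .
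\]

\subsection{Main theorem in Lagrangian coordinates}

To state the theorem we recall the variables of \cite{HJ}. They play no part in the
estimates. Let
\[
\mu=(\det A)^{1/3},\quad \tau=\int_0^t\frac{dt'}{\mu},\quad
\mathbf V=\theta_\tau,\quad \Lambda=\mu^2(A^\top A)^{-1},\quad
\mu_0=\sigma\lim_{\tau\to\infty}\frac{\mu_\tau}\mu ,
\]
and set $\nabla_\eta v=Dv\,F^{-1}$, $\dv_\eta v=\tr\nabla_\eta v$ and
$\Curl_\Lambda v=\skw(Dv\,F^{-1}\Lambda)$. Let $r=|y|$ and
$\sn=\nabla-\frac yr\pa_r$. Fix a smooth $\psi$ with $0\le\psi\le1$ that vanishes
for $r\le\frac14$ and equals $1$ for $r\ge\frac34$. Let $(X,\varpi)$ range over the
pairs
\[
\big(\pa_r^a\sn_1^{\beta_1}\sn_2^{\beta_2}\sn_3^{\beta_3},\ \psi w^{\alpha+a}\big),
\quad a+|\beta|\le N,\qquad\text{and}\qquad
\big(\pa^\nu,\ (1-\psi)w^\alpha\big),\quad|\nu|\le N .
\]
The norms of \cite{HJ} are
\begin{align*}
\mathcal S^N(\tau)&=\sum_{(X,\varpi)}\int\varpi\Big(\mu^{3\gamma-3}|X\mathbf V|^2
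+|X\theta|^2+w|\nabla_\eta X\theta|^2+w|\dv_\eta X\theta|^2\Big)dy,\\
\mathcal B^N(\tau)&=\sum_{(X,\varpi)}\int\varpi\,w\,|\Curl_\Lambda X\mathbf V|^2\,dy .
\end{align*}

\begin{theorem}\label{T:main}
Let $1<\gamma\le\frac53$ and $N\ge2\lceil\alpha\rceil+12$, and fix an affine motion.
There are $\varepsilon_0,C>0$ with the following property. If the data
$(\theta_0,\mathbf V_0)$ satisfy
$\mathcal S^N(0)+\mathcal B^N(0)\le\varepsilon\le\varepsilon_0$, then \eqref{lag}
has a global solution $\zeta=A(y+\theta)$ with these data, unique in the class of
Theorem~\ref{T:local}\,(i). For all $\tau\ge0$,
\begin{equation}\label{main1}
\mathcal S^N(\tau)\le C\varepsilon,\qquad
\mathcal B^N(\tau)\le C\varepsilon e^{-2\mu_0\tau}.
\end{equation}
Moreover, there is a time-independent $\theta_\infty$ such that
\begin{equation}\label{main2}
\sum_{(X,\varpi)}\int\varpi\big(|X\mathbf V|^2+|X(\theta-\theta_\infty)|^2\big)dy
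\le C\varepsilon e^{-2\mu_0\tau}.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{HJ} the bound for $\mathcal B^N$ has an extra factor $1+\tau^2$ when
$\gamma=\frac53$. Each summand there also carries a supremum over $[0,\tau]$. This
makes no difference for $\mathcal S^N$. The decay of $\mathcal B^N$ has to be read
at time $\tau$, as here, since a running supremum cannot decrease.
\end{remark}

\subsubsection*{Local well-posedness}

\begin{theorem}[Ifrim--Tataru {\cite[Theorems 1, 2 and 4]{IT}}]\label{T:local}
For the problem \eqref{euler}--\eqref{vacuum} the following hold.
\begin{enumerate}
\item[(i)] A solution with $\rho^{\gamma-1}\in C^2$ and $\mathbf u\in C^1$ up to the
boundary, locally uniformly in time, is determined by its data.
\item[(ii)] Let $\Omega(0)$ be smooth and bounded, and let $\rho^{\gamma-1}(0)$ and
$\mathbf u(0)$ be $C^\infty$ on its closure and satisfy \eqref{vacuum}. Then there
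is a local solution with $\rho^{\gamma-1}$ and $\mathbf u$ of class $C^\infty$ up to
the boundary.
\item[(iii)] This smooth solution extends past any finite time up to which
$\|\rho^{\gamma-1}\|_{C^2}+\|\mathbf u\|_{C^1}$ is bounded,
$|\nabla\rho^{\gamma-1}|$ is bounded below on $\pa\Omega(t)$, and the $\Omega(t)$
are uniformly bi-Lipschitz images of a ball.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) are the case of data lying in all the spaces
$\mathbf H^{2k}$ of \cite{IT}. The norms in (iii) dominate the two control
parameters of that paper, and the last condition excludes self-contact of the
boundary.

\subsubsection*{A priori assumption}

By the embedding \eqref{C4} we can fix $\varepsilon_1\in(0,1]$ such that
$\|\theta\|^2_{N,\alpha}\le\varepsilon_1$ implies $|\theta|,|D\theta|\le\frac12$.
In Sections~\ref{S:vort} and~\ref{S:energy}, $\theta$ is a solution of \eqref{theta}
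that is smooth on $[0,s_1]\times\overline\Omega$ for some $s_1<1/\sigma$, and
\begin{equation}\label{apriori}
\cN(s)\le\varepsilon_1\qquad\text{for }0\le s\le s_1 .
\end{equation}
Then $F_s=D\theta_s$ is bounded, again by \eqref{C4}. The chain rule and the product
estimate of Lemma~\ref{L:prod} give
\begin{equation}\label{comp}
\|\Phi(F)-\Phi(\Id)\|_{N,\alpha+1}\lesssim\|D\theta\|_{N,\alpha+1}
\end{equation}
for every fixed smooth $\Phi$.

\section{Vorticity estimates}\label{S:vort}

\begin{proposition}\label{P:vort}
On $[0,s_1]$ we have $\cV(s)\lesssim\cN(s)+\cN(0)+\cV(0)$.
\end{proposition}

\begin{proof}
By \eqref{piola} and \eqref{rescaled}, $D\xi^\top(\xi_{ss}+\lambda\xi_s)$ is a
gradient. Its curl $\skw\big(D\xi^\top(D\xi_{ss}+\lambda D\xi_s)\big)$ therefore
vanishes. As $D\xi_s^\top D\xi_s$ is symmetric, we obtain Cauchy's conservation law
in the form
\[
(\pa_s+\lambda)\skw(D\xi^\top D\xi_s)=0 .
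\]
Applied to the affine solution, it says that $K=\skw(B^\top B_s)$ satisfies
$(\pa_s+\lambda)K=0$. Since $D\xi=BF$, we have
$\skw(D\xi^\top D\xi_s)=\cC\theta_s+F^\top KF$. Hence
\begin{equation}\label{cauchy}
\cC\theta_s+F^\top KF-K=e^{-\int_0^s\lambda}\,
\big(\cC\theta_s+F^\top KF-K\big)\big|_{s=0}.
\end{equation}
The exponential is at most $1$ and $K$ is bounded. So \eqref{comp} gives
\begin{equation}\label{curl1}
\|\cC\theta_s(s)\|_{N,\alpha+1}^2\lesssim
\cN(s)+\cN(0)+\|\cC\theta_s(0)\|_{N,\alpha+1}^2 .
\end{equation}
It remains to exchange $\cC$ and $Z^I$ for $|I|\le N$. By the Leibniz rule and
\eqref{swap}, the entries of $[Z^I,\cC]\theta_s$ are sums, with bounded
coefficients, of terms $Z^JD\theta_s$ and $(Z^{J'}D\theta)(Z^JD\theta_s)$. In each
term $|J|\le N-1$, and the words have in total at most $|I|$ letters, of which at
most $a(I)$ are Cartesian. Lemma~\ref{L:prod} yields
\[
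\|[Z^I,\cC]\theta_s\|_{0,\alpha+1+a(I)}\lesssim\|D\theta_s\|_{N-1,\alpha+1}
\lesssim\cN^{1/2}.
\]
Use this in \eqref{curl1} at the times $s$ and $0$.
\end{proof}

\section{Energy estimates}\label{S:energy}

\subsection{High-order energy}

Let $Q_F(M,M')=-P'(F)M:M'$ be the Hessian of $W$. It is a symmetric bilinear form,
and
\[
Q_F(M,M)=(\det F)^{1-\gamma}\Big(\tr\big((MF^{-1})^2\big)
+(\gamma-1)\big(\tr MF^{-1}\big)^2\Big).
\]

\begin{lemma}\label{L:coercive}
There is a constant $C_0$ such that $Q_F(Dv,Dv)+C_0|\cC v|^2\approx|Dv|^2$ whenever
$|F-\Id|\le\frac12$.
\end{lemma}

\begin{proof}
Let $H=B\,Dv\,F^{-1}B^{-1}$, so that $|H|\approx|Dv|$. The trace is invariant under
conjugation, so
\[
\tr\big((Dv\,F^{-1})^2\big)=\tr(H^2)=|H|^2-\tfrac12|\skw H|^2 .
\]
Finally $\cC v=(BF)^\top(\skw H)\,BF$, whence $|\skw H|\approx|\cC v|$.
\end{proof}

For $|I|\le N$ write $v=Z^I\theta$ and $q=\alpha+a(I)$, and define
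\[
E_I=\int w^q\big(g\,v_s\cdot v_s+\delta|v|^2\big)dy
+\int w^{q+1}\big(Q_F(Dv,Dv)+C_0|\cC v|^2\big)dy,\qquad
\mathcal E=\sum_{|I|\le N}E_I .
\]
By \eqref{swap} and induction on $|I|$ we have
$\sum_I\|DZ^I\theta\|_{0,\alpha+1+a(I)}^2\approx\|D\theta\|_{N,\alpha+1}^2$. Together
with Lemma~\ref{L:coercive}, this shows that $\mathcal E\approx\cN$.

\subsection{Energy identity}

\begin{lemma}\label{L:comm}
For every word $Z^I$ and smooth matrix field $T$,
\[
\|Z^I\dv_\alpha T-\dv_{\alpha+a(I)}Z^IT\|_{0,\alpha+a(I)}\lesssim\|T\|_{|I|,\alpha+1}.
\]
\end{lemma}

\begin{proof}
We suppress the row index of $T$. For a single letter, direct computation gives
\begin{align*}
\pa_j\dv_pT-\dv_{p+1}\pa_jT&=-\kappa\sum_kR_{jk}T_k-(1+p)\kappa\,T_j,\\
R_{jk}\dv_pT-\dv_pR_{jk}T&=w(\pa_jT_k-\pa_kT_j)-(1+p)\kappa\,(y_jT_k-y_kT_j).
\end{align*}
The first right-hand side is $O(\|T\|_{n+1,p+1})$ in the norm
$\|\cdot\|_{n,p+1}$, by the definition of the norms. The second is
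$O(\|T\|_{n+1,p+1})$ in the norm $\|\cdot\|_{n,p}$, by \eqref{hardy} and
\eqref{mult}.

Now move the divergence through $Z^I$ one letter at a time. When
$Z^I=Z^{I'}ZZ^{I''}$, the letter $Z$ contributes $Z^{I'}$ applied to one of these
two expressions, with $p=\alpha+a(I'')$ and with $Z^{I''}T$ in place of $T$. Taking
$n=|I'|$, we see that the $\|\cdot\|_{0,\alpha+a(I)}$ norm of this contribution is
$\lesssim\|Z^{I''}T\|_{|I'|+1,p+1}\le\|T\|_{|I|,\alpha+1}$.
\end{proof}

\begin{lemma}\label{L:lin}
Let $|I|\le N$, $v=Z^I\theta$ and $q=\alpha+a(I)$. Then
\begin{equation}\label{lin}
g(v_{ss}+\lambda v_s)+b\,v_s+\delta v+\dv_q\big(P'(F)Dv\big)=f_I,\qquad
\|f_I\|_{0,q}\lesssim\cN^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Apply $Z^I$ to \eqref{theta}, noting that $g,\lambda,b$ do not depend on $y$. By
Lemma~\ref{L:comm} and \eqref{comp}, it suffices to bound $\|\dv_qY\|_{0,q}$, where
\[
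Y=Z^I\big(P(F)-\Id\big)-P'(F)DZ^I\theta .
\]
We use the chain rule and \eqref{swap} if $|I|\ge1$, and Taylor's formula if
$|I|=0$. They show that the entries of $Y$ are sums of terms
\[
\Phi(F)\prod_{j=1}^mZ^{I_j}D\theta,\qquad m\ge1,\quad|I_j|\le N-1,\quad
\sum|I_j|\le N,\quad\sum a(I_j)\le a(I),
\]
with $\Phi$ smooth. The entries of $DY$ have the same form, with each of the three
upper bounds increased by one. Hence \eqref{hardy} and Lemma~\ref{L:prod} give
\[
\|\dv_qY\|_{0,q}\lesssim\|DY\|_{0,q+2}+\|Y\|_{0,q}
\lesssim\|DY\|_{0,q+2}+\|Y\|_{0,q+2}\lesssim\|D\theta\|_{N,\alpha+1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:energy}
There is $C_*\ge1$, independent of $s_1$, such that
$\cN(s)+\cV(s)\le C_*\big(\cN(0)+\cV(0)\big)$ on $[0,s_1]$.
\end{proposition}

\begin{proof}
Multiply \eqref{lin} by $2w^qv_s$ and integrate by parts. There is no boundary term,
since $w$ vanishes on $\pa\Omega$. By the symmetry of $g$ and $Q_F$,
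\[
\frac{dE_I}{ds}=\int w^q\big((g_s-2b-2\lambda g)v_s+2f_I\big)\cdot v_s\,dy
+\int w^{q+1}\big((\pa_sQ_F)(Dv,Dv)+2C_0\,\cC v:\pa_s(\cC v)\big)dy .
\]
The term containing $\lambda$ is nonpositive. Since $B_s$ and $F_s$ are bounded, so
is $\pa_sQ_F$, and $\pa_s(\cC v)=\cC v_s+O(|Dv|)$. Summing over $I$ and using
Proposition~\ref{P:vort}, we obtain
\[
\frac{d\mathcal E}{ds}\le C(\cN+\cV)\le C'\big(\mathcal E+\cN(0)+\cV(0)\big).
\]
Gronwall's inequality on an interval of length less than $1/\sigma$ bounds
$\mathcal E\approx\cN$. Proposition~\ref{P:vort} then bounds $\cV$.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

By \eqref{equiv} with $L=0$, the hypothesis gives
$\|\theta_0\|_{N,\alpha}^2\lesssim\varepsilon$. So $|D\theta_0|\le\frac12$ if
$\varepsilon_0$ is small, and then Lemma~\ref{L:equiv} gives
$\cN(0)+\cV(0)\lesssim\varepsilon$.

\medskip\noindent\textbf{Step 1. Smooth data.}
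Suppose that the data are in $C^\infty(\overline\Omega)$. The flow of the local
solution of Theorem~\ref{T:local}, started from $A(0)(y+\theta_0)$, gives a smooth
solution of \eqref{theta}. Take $\varepsilon_0$ so small that
$C_*(\cN(0)+\cV(0))\le\varepsilon_1/2$. Then Proposition~\ref{P:energy} improves
\eqref{apriori}. By continuity,
\begin{equation}\label{global}
\cN(s)+\cV(s)\lesssim\varepsilon
\end{equation}
as long as the solution exists. By \eqref{C4}, on bounded intervals of $t$ the maps
$\zeta$ and $\zeta_t$ are bounded in $C^4$, and $\zeta$ is uniformly bi-Lipschitz.
Since $\rho^{\gamma-1}\circ\zeta=w(\det D\zeta)^{1-\gamma}$ and
$\mathbf u\circ\zeta=\zeta_t$, Theorem~\ref{T:local}\,(iii) shows that the solution
is global.

\medskip\noindent\textbf{Step 2. General data.}
Apply the smoothing operator $S_h$ of \eqref{Sh} to $\theta(0)$ and $\theta_s(0)$.
This increases $\cN(0)$ by at most a constant factor. For $\cV(0)$ we use
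Friedrichs' commutator argument.

Let $c=F^\top B^\top B$ at $s=0$, which is Lipschitz by \eqref{C4}. Let $c_h$ and
$\cC_h$ be the matrix and the curl belonging to $S_h\theta_0$. With
$y'=(1-2h)y+hz$ and $|z|\le1$, we have $|c_h(y)-c(y')|\lesssim h$. For
$f=Z^I\theta_s(0)$,
\[
\frac{\cC_hS_hf(y)}{1-2h}=S_h\cC f(y)
+\int\varphi(z)\skw\big((c_h(y)-c(y'))\,Df(y')\big)dz .
\]
Write $Df(y')=h^{-1}D_z[f(y')]$ and integrate by parts in $z$. The last integral is
then $O\big(\int_{|z|\le1}|f(y')|\,dz\big)$. By \eqref{Shbound},
\[
\|\cC_hS_hf\|_{0,q+1}\lesssim\|\cC f\|_{0,q+1}+\|f\|_{0,q+1},\qquad q=\alpha+a(I).
\]
So the smoothed data satisfy $\cN(0)+\cV(0)\lesssim\varepsilon$ uniformly in $h$.

Step 1 now gives global solutions $\theta^h$ obeying \eqref{global}. By \eqref{C4},
$\theta^h$ and $\theta^h_s$ are bounded in $C^4$. By \eqref{theta}, $\theta^h_{ss}$
is bounded in $C^2$ on each $[0,s_1]$ with $s_1<1/\sigma$. A subsequence therefore
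converges in $C^1([0,s_1];C^3(\overline\Omega))$ for every such $s_1$. The limit
$\theta$ solves \eqref{theta} with the given data. At each time, the functions
whose weighted $L^2$ norms make up $\cN$ and $\cV$ converge as distributions. So
\eqref{global} passes to the limit by weak lower semicontinuity. Uniqueness follows
from Theorem~\ref{T:local}\,(i).

\medskip\noindent\textbf{Step 3. Asymptotics.}
Lemma~\ref{L:equiv} turns \eqref{global} into \eqref{main1}. The bound
$\|\theta(s)-\theta(s')\|_{N,\alpha}\lesssim\sqrt\varepsilon\,|s-s'|$ holds for
$\theta^h$ by \eqref{global}, and hence for $\theta$. So $\theta$ has a limit
$\theta_\infty$ as $s\to1/\sigma$, and
\[
\|\theta(s)-\theta_\infty\|_{N,\alpha}\lesssim\sqrt\varepsilon\,(1/\sigma-s)
\approx\sqrt\varepsilon\,(1+t)^{-\sigma}.
\]
With \eqref{times} and \eqref{equiv}, this and \eqref{global} give \eqref{main2}.
Theorem~\ref{T:main} is proved.

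Finally, $\Omega(t)$ is the image of $\Omega$ under $(1+t)B(y+\theta)$, and
$|\theta|,|D\theta|\le\frac12$. By Lemma~\ref{L:B}, it lies between two concentric
balls with radii comparable to $1+t$. Also
$\|A^{-1}\zeta-y\|_{C^3}\lesssim\sqrt\varepsilon$ for all time. This proves
Theorem~\ref{T:intro}.\qed

\appendix

\section{Weighted spaces and embeddings}\label{A:weights}

Inequalities of the following kind are standard in this subject \cite{JM,Z1}. We
include their proofs.

\begin{lemma}\label{L:hardy}
For $q\ge0$, $n\ge0$ and $f\in C^\infty(\overline\Omega)$,
\begin{gather}
\|f\|_{0,q}\lesssim\|f\|_{0,q+2}+\|Df\|_{0,q+2},\qquad
\|f\|_{n,q}\lesssim\|f\|_{n+1,q+1},\label{hardy}\\
\|wf\|_{n,q}\lesssim\|f\|_{n,q+2},\label{mult}\\
\sup w^{a(I)/2}|Z^If|\lesssim\|f\|_{|I|+\lceil q\rceil+4,\,q},\label{sup}\\
\|f\|_{C^4(\overline\Omega)}\lesssim\|f\|_{N,\alpha}.\label{C4}
\end{gather}
\end{lemma}

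\begin{proof}
Integrating $\dv(w^{q+1}f^2y)$ over $\Omega$ gives
\[
(q+1)\kappa\int w^qf^2=\int w^{q+1}\big((2q+5)f^2+2f\,y\cdot\nabla f\big).
\]
The Cauchy--Schwarz inequality yields the first bound in \eqref{hardy}. Applying it
to each $Z^If$ yields the second.

Since $R_{jk}w=0$, every term of $Z^I(wf)-wZ^If$ is a bounded multiple of some
$Z^Jf$ with $|J|<|I|$ and $a(J)<a(I)$. Thus, for $n\ge1$,
$\|wf\|_{n,q}\lesssim\|f\|_{n,q+2}+\|f\|_{n-1,q+1}$, and \eqref{mult} follows from
\eqref{hardy}. The case $n=0$ is trivial.

Given $y$, we have $w\ge\frac34w(y)$ on the centred ball of radius
$\max(|y|,\frac12)$. Use the embedding $H^2\subset L^\infty$ on that ball, and then
\eqref{hardy} $m=\lceil q\rceil+2$ times. With $a=a(I)$ this gives
\[
w(y)^{a/2}|Z^If(y)|\lesssim\sum_{|\nu|\le2}\|\pa^\nu Z^If\|_{0,a}
\lesssim\sum_{|\nu|\le2}\|\pa^\nu Z^If\|_{m,a+m}\lesssim\|f\|_{|I|+m+2,\,q},
\]
which is \eqref{sup}. For $|\nu|\le4$, apply \eqref{sup} to $\pa^\nu f$ with the
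empty word and $q=\alpha+|\nu|$. We get
$\sup|\pa^\nu f|\lesssim\|f\|_{\lceil\alpha\rceil+2|\nu|+4,\,\alpha}$, which implies
\eqref{C4}.
\end{proof}

\begin{lemma}\label{L:prod}
If $\sum_j|I_j|\le N+1$ and $\sum_ja(I_j)\le a$, then
\[
\Big\|\prod_jZ^{I_j}f_j\Big\|_{0,\alpha+1+a}\lesssim
\prod_j\|f_j\|_{\max(|I_j|,N-1),\,\alpha+1}.
\]
\end{lemma}

\begin{proof}
Place a factor with the longest word in $L^2$. Every other word has length at most
$\lfloor\frac{N+1}2\rfloor\le N-\lceil\alpha\rceil-6$. For those factors,
\eqref{sup} gives
$\sup w^{a(I_j)/2}|Z^{I_j}f_j|\lesssim\|f_j\|_{N-1,\alpha+1}$.
\end{proof}

\noindent\textbf{Smoothing.}
Let $\varphi$ be a radial mollifier supported in the unit ball. For $0<h<\frac14$
put
\begin{equation}\label{Sh}
S_hf(y)=\int\varphi(z)f(y')\,dz,\qquad y'=(1-2h)y+hz .
\end{equation}
We have $1-|y'|\ge h+\frac12(1-|y|)$. Hence $S_hf\in C^\infty(\overline\Omega)$ and
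$w(y)\lesssim w(y')$. By Minkowski's inequality,
\begin{equation}\label{Shbound}
\Big\|\int_{|z|\le1}|f(y')|\,dz\Big\|_{0,q}\lesssim\|f\|_{0,q}\qquad(q\ge0).
\end{equation}
Since $\varphi$ is radial, $Z^IS_h=(1-2h)^{a(I)}S_hZ^I$. So the $S_h$ are uniformly
bounded in every norm $\|\cdot\|_{n,q}$, and $S_hf\to f$ in $L^2_{\rm loc}$. In
particular \eqref{C4}, with $W^{4,\infty}$ on the left, holds whenever its
right-hand side is finite.

\section{Equivalence of norms}\label{A:norms}

\begin{lemma}\label{L:equiv}
The constant $\mu_0$ is well defined and positive. If $|D\theta|\le\frac12$ and $F$
is Lipschitz, then
\[
\mathcal S^N\approx\cN,\qquad
\mathcal S^N+e^{2\mu_0\tau}\mathcal B^N\approx\cN+\cV ,
\]
with constants independent of $\theta$ and of time.
\end{lemma}

\begin{proof}
Write $\mu=(1+t)m$ with $m=(\det B)^{1/3}$. By Lemma~\ref{L:B}, $m\approx1$ and
$m_s$ is bounded. So $m=\mu_1+O((1+t)^{-\sigma})$ for some $\mu_1>0$. It follows
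that $\mu_\tau/\mu=m+(1+t)^{-\sigma}m_s\to\mu_1$ and
$\tau=\mu_1^{-1}\log(1+t)+O(1)$. Therefore $\mu_0=\sigma\mu_1$, and
\begin{equation}\label{times}
e^{2\mu_0\tau}\approx(1+t)^{2\sigma}\approx\mu^{3\gamma-3},\qquad
\mathbf V=m(1+t)^{-\sigma}\theta_s .
\end{equation}
Moreover $|\dv_\eta v|\lesssim|\nabla_\eta v|\approx|Dv|$. The identity
$\cC v=m^2F^\top\Lambda^{-1}(\Curl_\Lambda v)\Lambda^{-1}F$ gives
$|\cC v|\approx|\Curl_\Lambda v|$. In view of \eqref{swap}, it remains to show that
for $L\in\{0,D,\cC\}$
\begin{equation}\label{equiv}
\sum_{(X,\varpi)}\int\varpi\big(|Xv|^2+w|LXv|^2\big)\approx
\sum_{|I|\le N}\int w^{\alpha+a(I)}\big(|Z^Iv|^2+w|LZ^Iv|^2\big).
\end{equation}
For $r\ge\frac14$ we have
\[
\pa_j=\frac{y_j}r\pa_r+\sn_j,\qquad R_{jk}=y_j\sn_k-y_k\sn_j,\qquad
\pa_r=\frac{y_j}r\pa_j,\qquad \sn_j=\frac{y_k}{r^2}R_{kj}.
\]
The commutators $[\pa_r,\sn_j]$ and $[\sn_j,\sn_k]$ annihilate $r$, so they are
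combinations of the $\sn_l$. Reordering thus never creates a $\pa_r$. Hence on
$r\ge\frac14$, for each $a$, the two families
\[
\{Z^I:\ |I|\le N,\ a(I)\le a\},\qquad
\{\pa_r^{a'}\sn^\beta:\ a'+|\beta|\le N,\ a'\le a\}
\]
have the same span over smooth functions. On $r\le\frac34$ we have $w\approx1$, and
$\{Z^I\}_{|I|\le N}$ has the same span as $\{\pa^\nu\}_{|\nu|\le N}$. Finally,
$L(\chi v)=\chi Lv+O(|v|)$ for each smooth scalar function $\chi$. The two
integrands in \eqref{equiv} are therefore comparable at every point.
\end{proof}

\end{document}
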